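\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ben}{\mathbb N}
\newcommand{\ber}{\mathbb R}
\newcommand{\beq}{\mathbb Q}
\newcommand{\bez}{\mathbb Z}
\newcommand{\PI}{\boldsymbol\Pi^1_2}
\newcommand{\SI}{\boldsymbol\Sigma^1_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Partition regular Schur systems]{Partition regular Schur systems without the columns property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of homogeneous linear equations is \emph{partition regular} if it has a monochromatic solution in every finite colouring of the natural numbers. Rado showed that a finite system is partition regular precisely when its matrix has the \emph{columns property}. Barber, Hindman, Leader and Strauss found an infinite partition regular matrix without this property. They conjectured that the property, or at least a transfinite version of it, is necessary when the row sums are bounded.

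We disprove both forms of the conjecture. In our example every equation has the form $x+y=z$ and every variable occurs in at most three equations, so the bound on the row sums is the smallest possible.

We also show that no modification of the columns property can give an infinite version of Rado's theorem: even for systems of this special form, partition regularity is $\PI$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ben=\{1,2,\ldots\}$ and $\omega=\ben\cup\{0\}$. All our matrices have rational entries, countably many rows and columns, and finitely many non-zero entries in each row. Such a matrix $A$, or the system of equations $A\vec x=\vec 0$, is \emph{partition regular} if in every finite colouring of $\ben$ some colour class contains all the entries of a solution $\vec x$. The oldest example is the equation $x+y=z$, due to Schur \cite{S}. For finite matrices the whole story is told by the following notion, which we state in the generality of \cite{BHLS}.

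\begin{definition}\label{columns}
A matrix with columns $\vec c_i$ has the \emph{transfinite columns property} if there are a countable ordinal $\lambda$ and a partition $\langle I_\sigma\rangle_{\sigma<\lambda}$ of the column indices into non-empty sets such that
\begin{enumerate}
\item $\sum_{i\in I_0}\vec c_i=\vec 0$, and
\item for $0<\sigma<\lambda$, the vector $\sum_{i\in I_\sigma}\vec c_i$ is a rational linear combination of the columns indexed by $\bigcup_{\sigma'<\sigma}I_{\sigma'}$.
\end{enumerate}
It has the \emph{columns property} if we can take $\lambda\leq\omega$.
\end{definition}

The sums and linear combinations here are allowed to be infinite. Thus the requirement is that, for each $\sigma$, the system has a rational solution equal to $1$ on $I_\sigma$ and to $0$ on all later blocks.

\begin{theorem}[Rado \cite{R}]\label{rado}
For finite matrices, partition regularity is equivalent to the columns property.
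\end{theorem}

The study of infinite systems began with Hindman's Finite Sums Theorem \cite{H}. Barber, Hindman and Leader \cite{BHL} introduced a new kind of example, in which the equations become longer and longer; see also \cite{B,BHLS2}. Using a system of this kind, Barber, Hindman, Leader and Strauss \cite[Theorem 2.1]{BHLS} showed that an infinite partition regular matrix need not have the columns property.

The growing length of the equations is essential to their example. An integer matrix $(a_{i,j})$ has \emph{bounded row sums} if $\sup_i\sum_j|a_{i,j}|<\infty$. They proved that a partition regular matrix with bounded row sums has a non-empty set of columns with sum zero \cite[Theorem 2.2]{BHLS}. They conjectured that it must have the columns property, and as a weaker statement that it must have the transfinite columns property \cite[Conjectures 2.4 and 2.6]{BHLS}.

Both conjectures are false. By a \emph{Schur system} we mean an infinite sequence of equations $x+y=z$, each in three distinct variables, such that no variable occurs in more than three equations. Its matrix has entries in $\{-1,0,1\}$, with three non-zero entries in each row and at most three in each column.

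\begin{theorem}\label{main}
There is a partition regular Schur system whose matrix does not have the transfinite columns property. Moreover, every central subset of $\ben$ contains a solution of this system in which all the variables take distinct values.
\end{theorem}

(For central sets see \cite{HS}; they are not needed for the first assertion.) The row sum $3$ is optimal. If an integer matrix with $\sum_j|a_{i,j}|\leq2$ for all $i$ is partition regular, then each non-zero row is an equation $x=y$, and so the set of all columns has sum zero.

It is natural to look for some other condition to take the place of the columns property. The lack of any characterisation of infinite partition regular systems is noted, for instance, in \cite{BHLS2}. Our second result explains it. The definition of partition regularity has the shape `for every colouring there is a solution', which makes it a $\PI$ property of the system, and we show that this cannot be simplified.

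\begin{theorem}\label{complete}
The set of partition regular Schur systems is $\PI$-complete. In particular it is not $\SI$.
\end{theorem}

So partition regularity is not equivalent to the existence of a partition of the columns, a countable ordinal, or any other countable object satisfying a Borel condition. Nor is there a countable family of colourings on which it is enough to test it, as there is for finite systems, since that would make the set analytic. The use of projective complexity to rule out a characterisation follows the example of Todor\v cevi\'c and Vidny\'anszky \cite{TV} for Borel chromatic numbers.

Both theorems rest on one lemma, for which we need some terminology. A set $Z\subseteq\bez$ is \emph{null} if its upper Banach density
\[
d^*(Z)=\lim_{n\to\infty}\max_{m\in\bez}\frac{|Z\cap\{m+1,\ldots,m+n\}|}{n}
\]
is zero, and \emph{almost all} means all outside a null set. For $r\in\ber$, let $\langle r\rangle\in[-\frac12,\frac12)$ be congruent to $r$ modulo $1$, and let $\|r\|=|\langle r\rangle|$. A \emph{Bohr neighbourhood} is a subset of $\bez$ containing $\{n:\|n\beta_i\|<\epsilon\text{ for }1\leq i\leq r\}$ for some $\beta_1,\ldots,\beta_r\in\ber$ and $\epsilon>0$. We call $C\subseteq\ben$ \emph{rich} if its intersection with every Bohr neighbourhood is non-null.

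A \emph{marked system} is an infinite sequence of equations $\pm w_1\pm\cdots\pm w_l=0$, with $l$ bounded, in which some of the variables are designated as \emph{marked}. A variable may be repeated within an equation and may occur in infinitely many equations.

\begin{lemma}\label{simulate}
To each marked system $\Sigma$ one can associate a Schur system $\Sigma^*$, whose variables include the marked variables of $\Sigma$, with the following properties.
\begin{itemize}
\item[(a)] Given a rational solution of $\Sigma^*$, there is a solution of $\Sigma$ with the same marked values in which every value has the form $u_1-u_2+u_3-u_4$, where the $u_i$ are values of the given solution.
\item[(b)] For every rich set $C$ there are a Bohr neighbourhood $B$ and a null set $Z$ such that, whenever $\Sigma$ has a solution with all values in $B$ and all marked values in $C\setminus Z$, the system $\Sigma^*$ has a solution in $C$. If the marked values are distinct and form a null set, then all values of this solution may be taken distinct.
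\item[(c)] The first $n$ equations of $\Sigma^*$ depend only on the first $n$ equations of $\Sigma$ and on which of their variables are marked.
\end{itemize}
\end{lemma}

The point is that the unmarked variables need not have any particular colour. They only have to lie in a Bohr neighbourhood, which is a much easier condition to meet. We deduce Theorem~\ref{main} in Section~\ref{sec:example} and Theorem~\ref{complete} in Section~\ref{sec:complete}. Lemma~\ref{simulate} is proved in Section~\ref{sec:simulate}.

\section{Bounded row sums do not imply the columns property}\label{sec:example}

We first collect some standard facts. We write $rB$ for the $r$-fold sumset $B+\cdots+B$. Finite unions of null sets are null, and if $Z$ is null and $c\neq0$ then $\{k:ck+c'\in Z\}$ is null. Finite intersections of Bohr neighbourhoods are Bohr neighbourhoods. For every Bohr neighbourhood $B$ and $r\in\ben$ there is a symmetric Bohr neighbourhood $B'$ with $rB'\subseteq B$.

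Call $\alpha=(\alpha_1,\ldots,\alpha_d)\in\ber^d$ \emph{independent} if $d\geq1$ and $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\beq$. By the Kronecker--Weyl theorem, for independent $\alpha$, any $m\in\ben$ and any non-empty open subset of $\ber^d/\bez^d$, the positive multiples $k$ of $m$ for which $k\alpha$ lies in that subset form a non-null set. Every Bohr neighbourhood contains a set
\[
B(m,\alpha,\rho)=\{n\in m\cdot\bez:\|n\alpha_i\|<\rho\text{ for }1\leq i\leq d\}
\]
with $\alpha$ independent and $0<\rho<\frac12$, and this set is itself a Bohr neighbourhood. (Choose $\alpha$ so that each $\beta_i$ is a rational plus an integer combination of the $\alpha_j$.) In particular $\ben$ is rich.

It follows that in any finite colouring of $\ben$ some class is rich: otherwise we could intersect the Bohr neighbourhoods witnessing failure for the different classes. If $C$ is rich, $B$ is a Bohr neighbourhood and $Z$ is null, then $(C\cap B)\setminus Z$ is rich. Central sets are rich too. Indeed, $B\cap\ben$ belongs to every idempotent ultrafilter on $\ben$, because the limit of $n\beta$ along such an ultrafilter is an idempotent of $\ber/\bez$. So if $C$ is central then $C\cap B$ is central, hence piecewise syndetic and non-null.

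Finally, say that $t$ is \emph{popular for} $D\subseteq\bez$ if $D\cap(D+t)$, or equivalently $D\cap(D-t)$, is non-null. The following is a well-known form of a theorem of F\o lner \cite{Fo}; see \cite{GLL} for its history. It is also the case $k=2$ of Lemma~\ref{extend} below.

\begin{lemma}\label{folner}
If $D\subseteq\bez$ is non-null, then almost all elements of some Bohr neighbourhood are popular for $D$.
\end{lemma}

We now describe the example. For $n\in\omega$ put
\[
N_n=n!,\qquad a_n=(n+2)!,\qquad b_n=2a_n+1.
\]
Let $\Sigma$ have marked variables $x_n$ and unmarked variables $s_{n,j}$ and $t_{n,j}$ for $1\leq j\leq b_n$. Its equations are, for each $n\in\omega$,
\begin{gather*}
s_{n,j+1}=s_{n,j}+s_{n,1},\qquad t_{n,j+1}=t_{n,j}+t_{n,1}\qquad(1\leq j<b_n),\\
x_n=s_{n,a_n}+t_{n,b_n},\qquad x_{4n+1}=x_{4n+2}+s_{n,N_n},\qquad x_{4n+3}=x_{4n+4}+t_{n,N_n}.
\end{gather*}
These say that $s_{n,j}=js_n$ and $t_{n,j}=jt_n$ for some $s_n$ and $t_n$ satisfying
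\begin{equation}\label{core}
x_n=a_ns_n+b_nt_n,\qquad x_{4n+1}-x_{4n+2}=N_ns_n,\qquad x_{4n+3}-x_{4n+4}=N_nt_n.
\end{equation}
We show that the Schur system $\Sigma^*$ has the properties claimed in Theorem~\ref{main}.

\begin{proposition}\label{nocolumns}
The matrix of $\Sigma^*$ does not have the transfinite columns property.
\end{proposition}

\begin{proof}
Suppose that it does, and consider the first block containing a marked variable. There is a rational solution of $\Sigma^*$ equal to $1$ on this block and to $0$ on all later blocks. By Lemma~\ref{simulate}(a), there is then a solution of $\Sigma$ in which every $x_n$ is $0$ or $1$ and some $x_n$ is $1$. For this $n$, \eqref{core} gives
\[
N_n=a_n(x_{4n+1}-x_{4n+2})+b_n(x_{4n+3}-x_{4n+4}).
\]
Both brackets lie in $\{-1,0,1\}$, so the right side is either zero or at least $a_n$ in absolute value. This is impossible, as $0<N_n<a_n$.
\end{proof}

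The next proof has the same outline as those of \cite{BHL,BHLS}: all sufficiently late equations can be solved whatever has been chosen before, and the finitely many early ones are treated separately.

\begin{proposition}\label{regular}
Every rich set $C$ contains a solution of $\Sigma^*$ with distinct values.
\end{proposition}

\begin{proof}
Take $B$ and $Z$ from Lemma~\ref{simulate}(b). Choose $B(m,\alpha,\rho)\subseteq B$ with $\alpha\in\ber^d$ independent, and let $D$ be the rich set $\big(C\cap B(m,\alpha,\rho/3)\big)\setminus Z$.

For $D'\subseteq\bez$, say that an integer $x$ is \emph{$n$-solvable in $D'$} if there are non-zero integers $s$ and $t$ such that
\begin{itemize}
\item $x=a_ns+b_nt$,
\item $js,jt\in B$ for $1\leq j\leq b_n$, and
\item $N_ns$ and $N_nt$ are popular for $D'$.
\end{itemize}
The first condition holds whenever
\begin{equation}\label{param}
s=-2x+b_nk,\qquad t=x-a_nk\qquad(k\in\bez).
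\end{equation}

\smallskip\noindent\emph{Claim 1. There is an $n_0$ such that, for $n\geq n_0$, every $x\in D$ is $n$-solvable in $D$.}
\smallskip

By Lemma~\ref{folner}, almost all elements of some set $B'=\{u:\|u\beta_l\|<\epsilon\text{ for }1\leq l\leq r\}$ are popular for $D$. Extend $\alpha$ to an independent $(\alpha_1,\ldots,\alpha_{d'})$ so that we can write
\[
\beta_l=q_{l,0}+\sum_{i=1}^{d'}q_{l,i}\alpha_i\qquad(q_{l,i}\in\beq).
\]
Choose $n_0$ so that, for $n\geq n_0$, every $N_nq_{l,i}$ is an integer and $(N_n/a_n)\sum_i|q_{l,i}|<\epsilon$ for every $l$.

Let $n\geq n_0$ and $x\in D$. Put $\xi_i=\langle x\alpha_i\rangle$, so that $|\xi_i|\leq\frac12$ for all $i$ and $|\xi_i|<\rho/3$ for $i\leq d$. Define $s$ and $t$ by \eqref{param}. As $k\alpha_i$ approaches $\xi_i/a_n$ modulo $1$, the number $s\alpha_i$ approaches $-2\xi_i+b_n\xi_i/a_n=\xi_i/a_n$ and $t\alpha_i$ approaches $0$. So there is a non-null set of $k\in m\cdot\bez$ for which
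\[
\|s\alpha_i\|,\|t\alpha_i\|<\frac1{a_n}\quad(i\leq d')
\qquad\text{and}\qquad
\|s\alpha_i\|,\|t\alpha_i\|<\frac{\rho}{3a_n}\quad(i\leq d).
\]
For such $k$, both $s$ and $t$ are multiples of $m$. Since $b_n\leq3a_n$, we get $js,jt\in B(m,\alpha,\rho)$ for $1\leq j\leq b_n$. Also
\[
\|N_ns\beta_l\|\leq\sum_{i=1}^{d'}N_n|q_{l,i}|\,\|s\alpha_i\|<\epsilon,
\]
so $N_ns\in B'$, and likewise $N_nt\in B'$. For almost all of these $k$, the numbers $N_ns$ and $N_nt$ are non-zero and popular for $D$. This proves Claim 1.

\smallskip\noindent\emph{Claim 2. For every $n$ and every non-null $D'$, there is a Bohr neighbourhood $V$ all of whose elements are $n$-solvable in $D'$.}
\smallskip

Let $B'$ be given for $D'$ by Lemma~\ref{folner}, and take a symmetric $V$ with $b_n(b_n+2)V\subseteq B\cap B'$. If $x,k\in V$, then the numbers in \eqref{param} satisfy $js,jt\in B\cap B'$ for $1\leq j\leq b_n$. So for each $x\in V$, almost all $k\in V$ will do. This proves Claim 2.

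\smallskip
Write $D_n'=\bigcap_{i=1}^4D_{4n+i}$, where the sets $D_n$ are defined as follows. For $n\geq n_0$ let $D_n=D$. For $n=n_0-1,\ldots,0$ in turn, let $D_n=D\cap V$, where $V$ is given by Claim 2 for $n$ and $D_n'$. Each $D_n$ and $D'_n$ is the intersection of $D$ with a Bohr neighbourhood, and so is non-null. For every $n$, each element of $D_n$ is $n$-solvable in $D_n'$.

Pick $x_0\in D_0$. For $n=0,1,\ldots$ in turn, take $s_n$ and $t_n$ witnessing that $x_n$ is $n$-solvable in $D'_n$. There are infinitely many pairs $x_{4n+1},x_{4n+2}\in D_n'$ with difference $N_ns_n$, and infinitely many pairs $x_{4n+3},x_{4n+4}\in D_n'$ with difference $N_nt_n$. Choose the pairs one after another, with both members of each pair more than twice as large as every earlier $x_i$.

Then \eqref{core} holds, so we have a solution of $\Sigma$ with all values in $B$. The $x_n$ are distinct elements of $C\setminus Z$ and form a null set. Now apply Lemma~\ref{simulate}(b).
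\end{proof}

Propositions~\ref{nocolumns} and~\ref{regular} prove Theorem~\ref{main}. We have not determined whether there is an example in which each variable occurs in at most two equations.

To close this section we record what remains of the conjectures. A routine compactness argument shows that only the well-ordering of the blocks can fail.

\begin{proposition}
The columns of any partition regular matrix $A$ can be partitioned into linearly ordered blocks so that the sum of each block is a rational linear combination of the columns in earlier blocks.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{rado} to the first $n$ rows of $A$, and put the columns that vanish on these rows in an extra last block. This gives a total preorder $\preceq_n$ on the columns. Some subsequence converges pointwise to a total preorder $\preceq$, whose equivalence classes we take as blocks.

Given a block $I$ and $i\in I$, we need a rational $\vec v$ with $A\vec v=\vec 0$ that is $1$ on $I$ and $0$ on later blocks. Any finitely many of these conditions can be met. To see this, take a large $n$ for which $\preceq_n$ agrees with $\preceq$ on $i$ and the columns involved, and use the vector belonging to the $\preceq_n$-block of $i$. A system of linear equations over a field, each with finitely many terms, is soluble as soon as all its finite subsystems are.
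\end{proof}

\section{The complexity of partition regularity}\label{sec:complete}

In this section we prove Theorem~\ref{complete}. For the descriptive set theory used, see \cite{K}. Numbering the variables by $\omega$, we regard the Schur systems as a closed subset of $(\omega^3)^\omega$. Being a monochromatic solution is a Borel condition on the system, the colouring and the solution, so the partition regular systems form a $\PI$ set.

Now let $Q\subseteq2^\omega$ be any $\PI$ set. We shall construct marked systems $\Sigma_\tau$ such that $\tau\mapsto\Sigma_\tau^*$ is continuous and $\Sigma_\tau^*$ is partition regular exactly when $\tau\in Q$. This is what completeness means, and it gives the last assertion of the theorem because some $\PI$ subsets of $2^\omega$ are not $\SI$.

Fix an analytic set $P\subseteq2^\omega\times\ber$ with
\[
Q=\{\tau:(\tau,\theta)\in P\text{ for all }\theta\in\ber\}.
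\]
The idea is that a solution which is monochromatic for a colouring defined by $n\theta$ modulo $1$ will have to encode a witness that $(\tau,\theta)\in P$.

Let $\Omega=2^{\omega\times\omega}$. Call $(\tau,\epsilon)\in2^\omega\times\Omega$ \emph{admissible} if
\begin{itemize}
\item the limit $\gamma_j=\lim_{n\to\infty}\frac1n\sum_{k<n}\epsilon_{j,k}$ exists for every $j\in\omega$,
\item $\gamma_0$ is not in the rational span of $\gamma_1,\gamma_2,\ldots$, and
\item $\big(\tau,\ \sum_jm_j\gamma_j\big/\sum_je_j\gamma_j\big)\in P$ for all finitely supported integer sequences $(m_j)$ and $(e_j)$ with $e_0\neq0$.
\end{itemize}
Analytic sets are closed under Borel preimages and countable intersections, so the admissible pairs form an analytic set. This set is therefore the projection of a $G_\delta$ set $G\subseteq2^\omega\times\Omega\times2^\omega$. Write
\[
G=\bigcap_{l\in\omega}\bigcup_{k\in\omega}O_{l,k},
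\]
where the sets $O_{l,k}$ are clopen and increase with $k$. Fix also a $2$-adic integer $\xi=\sum_k\xi_k2^k$, with digits $\xi_k\in\{0,1\}$, that is not rational.

Let $K$ be the compact space $\Omega\times2^\omega\times2^{\omega\times\omega\times\omega}$, with points $\kappa=(\epsilon,\zeta,\delta)$. Given $\tau$, define continuous functions $\phi_{l,j,k}:K\to\{0,1\}$ by
\[
\phi_{l,j,k}(\kappa)=
\begin{cases}
\delta_{l,j,k}&\text{if }(\tau,\epsilon,\zeta)\in O_{l,k},\\
\xi_k&\text{if }(\tau,\epsilon,\zeta)\notin O_{l,k}\text{ and }j=0,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\mathcal R$ be the countable family of compact open subsets of $K\times\omega$, where $\omega$ is discrete. For clopen $U\subseteq K$, the following sets belong to $\mathcal R$:
\begin{align*}
E(U,k)&=\{(\kappa,j):\kappa\in U,\ j\leq k,\ \epsilon_{j,k}=1\},\\
F(U,l,k)&=\{(\kappa,j):\kappa\in U,\ j\leq k,\ \phi_{l,j,k}(\kappa)=1\}.
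\end{align*}
The system $\Sigma_\tau$ consists of the equations
\begin{gather}
\nu_{A\cup A'}=\nu_A+\nu_{A'},\label{additive}\\
z_A=h+\nu_A,\qquad z'_A=h'-\nu_A,\label{bounded}\\
w_{U,k+1}=w_{U,k}+\nu_{E(U,k)},\label{walk}\\
y_{U,l,k}=2y_{U,l,k+1}+\nu_{F(U,l,k)},\label{digits}
\end{gather}
for all disjoint $A,A'\in\mathcal R$, all clopen $U\subseteq K$ and all $l,k\in\omega$. The marked variables are $h$, $h'$, $\nu_{K\times\{0\}}$ and all the $z_A$ and $z_A'$.

List the equations in an order that does not depend on $\tau$. Each equation depends on only finitely many coordinates of $\tau$, because the $O_{l,k}$ are clopen. So $\tau\mapsto\Sigma^*_\tau$ is continuous by Lemma~\ref{simulate}(c). The next two lemmas complete the proof of Theorem~\ref{complete}.

\begin{lemma}
If $\Sigma_\tau^*$ is partition regular, then $\tau\in Q$.
\end{lemma}

\begin{proof}
Let $\theta\in\ber$, and colour $n\in\ben$ by the residue of $\lfloor8n\theta\rfloor$ modulo $8$. By Lemma~\ref{simulate}(a), a monochromatic solution of $\Sigma^*_\tau$ yields an integer solution of $\Sigma_\tau$ in which the marked values are positive and every value $v$ has $\|v\theta\|<\frac14$.

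By \eqref{additive} and \eqref{bounded}, $\nu$ is a finitely additive integer-valued function on $\mathcal R$ with $-h<\nu_A<h'$. We check the familiar fact that such a function is a finite integer combination of point masses. Any family of disjoint sets on which $\nu$ is non-zero has fewer than $h+h'$ members. Take such a family $A_1,\ldots,A_r$ of largest size. Then $\nu$ vanishes on all sets disjoint from $\bigcup_iA_i$. For clopen $A\subseteq A_i$, exactly one of $\nu_A$ and $\nu_{A_i\setminus A}$ is non-zero. So $\nu/\nu_{A_i}$ is a $\{0,1\}$-valued finitely additive function on the clopen subsets of the compact set $A_i$, and hence a point mass.

Since $\nu_{K\times\{0\}}>0$, there is a $\kappa=(\epsilon,\zeta,\delta)$ for which $(\kappa,0)$ has non-zero mass. Let $e_j$ be the mass of $(\kappa,j)$. Thus $e_0\neq0$, and only finitely many $e_j$ are non-zero. Choose a clopen $U\ni\kappa$ so small that every point of non-zero mass in $U\times\omega$ has first coordinate $\kappa$. Then, for clopen $V\subseteq U$,
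\begin{equation}\label{local}
\nu_{V\times\{j\}}=\begin{cases}e_j&\text{if }\kappa\in V,\\0&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $(\tau,\epsilon,\zeta)\notin\bigcup_kO_{l,k}$ for some $l$. Then \eqref{digits} reads $y_{U,l,k}=2y_{U,l,k+1}+\xi_ke_0$ for all $k$. Hence $y_{U,l,0}=\xi e_0$ in the $2$-adic integers, contrary to the choice of $\xi$. So $(\tau,\epsilon,\zeta)\in G$, and $(\tau,\epsilon)$ is admissible.

The equations \eqref{additive} and \eqref{walk} remain true when each value $v$ is replaced by $\langle v\theta\rangle$, since the error is an integer of absolute value less than $\frac34$. Splitting $E(U,k)$ according to the second coordinate and using \eqref{local}, we obtain
\[
\langle w_{U,k+1}\theta\rangle-\langle w_{U,k}\theta\rangle=\sum_{j\leq k}\epsilon_{j,k}\langle e_j\theta\rangle.
\]
Sum over $k<n$, divide by $n$ and let $n\to\infty$. The left side tends to zero, so $\sum_j\gamma_j\langle e_j\theta\rangle=0$. Writing $\langle e_j\theta\rangle=e_j\theta-m_j$, we find that $\theta=\sum_jm_j\gamma_j/\sum_je_j\gamma_j$; the denominator is non-zero by admissibility. Admissibility now gives $(\tau,\theta)\in P$. As $\theta$ was arbitrary, $\tau\in Q$.
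\end{proof}

\begin{lemma}
If $\tau\in Q$, then every rich set $C$ contains a solution of $\Sigma_\tau^*$.
\end{lemma}

\begin{proof}
Take $B$ and $Z$ from Lemma~\ref{simulate}(b), and choose $B(m,\alpha,\rho)\subseteq B$ with $\alpha\in\ber^d$ independent and $\rho<\frac12$. Let $\eta=\rho/(d+2)$ and let $D$ be the rich set $\big(C\cap B(m,\alpha,\eta)\big)\setminus Z$. It suffices to solve $\Sigma_\tau$ in $B$ with marked values in $D$.

We use the maximum norm on $\ber^d$. For $n\in\bez$ write
\[
\tilde n=(\langle n\alpha_1\rangle,\ldots,\langle n\alpha_d\rangle)=n\alpha-v\quad(v\in\bez^d),
\qquad\hat n=(n,v)\in\bez^{d+1}.
\]
A rational hyperplane through the origin contains $\hat n$ for only finitely many $n$. Indeed, if $(c_0,c)\in\bez^{d+1}$ is non-zero and $c_0n=c\cdot v$, then $n(c\cdot\alpha-c_0)=c\cdot\tilde n$ is bounded, while $c\cdot\alpha\neq c_0$.

Put $D_0=D$. For $j=0,\ldots,d$ in turn, choose $e_j\in D$ so that $D_{j+1}=D_j\cap(D_j-e_j)$ is non-null and $\hat e_j$ is outside the span of $\hat e_0,\ldots,\hat e_{j-1}$. This is possible by Lemma~\ref{folner}, the richness of $D$ and the previous paragraph. Taking $h\in D_{d+1}$, we have
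\begin{equation}\label{cube}
h+\sum_{j\in J}e_j\in D\qquad\text{for all }J\subseteq\{0,\ldots,d\}.
\end{equation}
The vectors $\hat e_j$ generate a group containing $M\cdot\bez^{d+1}$ for some $M\in\ben$. So the vectors $\tilde e_j$ generate a group containing $M\cdot(\bez\alpha+\bez^d)$, which is dense in $\ber^d$.

The $d+1$ vectors $\tilde e_j\in\ber^d$ satisfy a non-trivial real relation
\begin{equation}\label{relation}
\sum_{j=0}^d\gamma_j\tilde e_j=0.
\end{equation}
This says that $\sum_j\gamma_j\hat e_j=\lambda(1,\alpha)$, where $\lambda=\sum_j\gamma_je_j$. Here $\lambda\neq0$, because the $\hat e_j$ are linearly independent. So the rational span of the $\gamma_j$ contains $\lambda,\lambda\alpha_1,\ldots,\lambda\alpha_d$, and it follows that $\gamma_0,\ldots,\gamma_d$ are linearly independent over $\beq$.

Scale the relation so that $\gamma_0>0$ and all $|\gamma_j|\leq1$. For each $j$ with $\gamma_j<0$, replace $h$ by $h+e_j$ and then change the signs of $e_j$ and $\gamma_j$. This preserves \eqref{cube}, \eqref{relation} and the density statement. We now have $0<\gamma_j\leq1$, $e_j\in m\cdot\bez$ and $|\tilde e_j|<\eta$ for all $j$, and still $e_0\in D$. Note that, for integers $n_j$,
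\begin{equation}\label{test}
\Big|\sum_jn_j\tilde e_j\Big|<\rho\quad\text{implies}\quad\sum_jn_je_j\in B.
\end{equation}

Next we choose a point $\kappa=(\epsilon,\zeta,\delta)$ of $K$. Let
\[
\epsilon_{j,k}=\lfloor(k+1)\gamma_j\rfloor-\lfloor k\gamma_j\rfloor\qquad(j\leq d\leq k),
\]
and let all other $\epsilon_{j,k}$ be $0$. The limiting frequencies are $\gamma_0,\ldots,\gamma_d,0,0,\ldots$. Since $\tau\in Q$, the pair $(\tau,\epsilon)$ is admissible, and we may choose $\zeta$ with $(\tau,\epsilon,\zeta)\in G$.

For each $l$, choose $k_l\geq d$ with $(\tau,\epsilon,\zeta)\in O_{l,k_l}$. The group generated by the vectors $2^{k_l}\tilde e_j$ is dense, so there are integers $n_{l,0},\ldots,n_{l,d}$ with
\[
n_{l,0}\equiv\xi,\quad n_{l,1}\equiv\cdots\equiv n_{l,d}\equiv0\pmod{2^{k_l}}
\qquad\text{and}\qquad\Big|\sum_jn_{l,j}\tilde e_j\Big|<\eta.
\]
For $j\leq d$ let $\delta_{l,j,k}=\lfloor n_{l,j}/2^k\rfloor-2\lfloor n_{l,j}/2^{k+1}\rfloor$, the $k$th binary digit of $n_{l,j}$. For $j>d$ let $\delta_{l,j,k}=0$. Then $\phi_{l,j,k}(\kappa)=\delta_{l,j,k}$ for all $l$, $j$ and $k$: for $k<k_l$ this follows from the congruences, and for $k\geq k_l$ from the definition of $\phi$. The congruences also give $\delta_{l,j,k}=0$ whenever $k<j$.

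Now let $\nu_A$ be the sum of those $e_j$, $j\leq d$, for which $(\kappa,j)\in A$. Put $h'=h+\sum_je_j$, and define $z_A$ and $z'_A$ by \eqref{bounded}. If $\kappa\notin U$, let $w_{U,k}=y_{U,l,k}=0$. If $\kappa\in U$, let
\[
w_{U,k}=\sum_{j=0}^d\big\lfloor\max(k,d)\,\gamma_j\big\rfloor e_j,
\qquad
y_{U,l,k}=\sum_{j=0}^d\big\lfloor n_{l,j}/2^k\big\rfloor e_j.
\]
Then \eqref{additive}--\eqref{digits} hold. The marked values lie in $D$, by \eqref{cube} and because $\nu_{K\times\{0\}}=e_0$.

It remains to see that the other values lie in $B$, for which we use \eqref{test}. For $\nu_A$ the relevant norm is less than $(d+1)\eta$. For $w_{U,k}$ and $y_{U,l,k}$, removing the integer parts changes the relevant vector by less than $(d+1)\eta$. What is left is zero in the first case, by \eqref{relation}, and has norm less than $\eta$ in the second. In every case the norm is less than $(d+2)\eta=\rho$.
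\end{proof}

\section{Proof of Lemma~\ref{simulate}}\label{sec:simulate}

An equation $\pm v_1\pm\cdots\pm v_L=0$ can be replaced by a cycle of Schur equations $c_i=c_{i-1}\pm v_i$. To solve these in $C$ we need the $v_i$ to lie in $C$, and we need some translate of the set of partial sums to lie in $C$. The following iterated form of F\o lner's theorem shows that the second requirement is met if the partial sums are small and are chosen generically, one at a time. Its proof is the standard ergodic one.

\begin{lemma}\label{extend}
Let $C\subseteq\bez$ be non-null and let $k\in\ben$. There are a Bohr neighbourhood $B_0$ and a family $\mathcal G$ of finite subsets of $\bez$ such that
\begin{enumerate}
\item $\{0\}\in\mathcal G$;
\item if $F\in\mathcal G$ and $|F|<k$, then $F\cup\{t\}\in\mathcal G$ for almost all $t\in B_0$;
\item if $F\in\mathcal G$, then $\{u:u+F\subseteq C\}$ is non-null.
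\end{enumerate}
\end{lemma}

\begin{proof}
Furstenberg's correspondence principle \cite{Fu} gives an invertible measure preserving transformation $T$ of a probability space $(X,\mu)$ and a set $E$ with $\mu(E)=d^*(C)$ such that, for every finite non-empty $F\subseteq\bez$,
\[
d^*(\{u:u+F\subseteq C\})\geq\mu(E_F),\qquad\text{where }E_F=\bigcap_{t\in F}T^{-t}E.
\]
Let $Uf=f\circ T$ on $L^2(\mu)$, and write $(\cdot,\cdot)$ for the inner product. Let $\pi$ be the orthogonal projection onto the closed span of the eigenvectors of $U$. By the Koopman--von Neumann theorem, for all $f$ and $g$ the average of $|(U^t(f-\pi f),g)|^2$ over an interval of integers $t$ tends to zero as the length of the interval tends to infinity.

Given $f$ and $\eta>0$, approximate $\pi f$ by a finite sum of eigenvectors. This gives a Bohr neighbourhood $B_{f,\eta}$ on which $\|U^t\pi f-\pi f\|_2<\eta/2$. Hence, for each $g$ with $\|g\|_2\leq1$,
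\begin{equation}\label{kvn}
|(U^tf,g)-(\pi f,g)|<\eta\qquad\text{for almost all }t\in B_{f,\eta}.
\end{equation}
Bohr neighbourhoods are non-null and $\eta$ is arbitrary, so \eqref{kvn} shows that $(\pi1_Y,1_{Y'})\geq0$ for all measurable $Y$ and $Y'$. Since the constants are eigenvectors, for $Y\subseteq E$ we get
\[
(\pi1_E,1_Y)\geq(\pi1_Y,1_Y)=\|\pi1_Y\|_2^2\geq\mu(Y)^2.
\]

Let $\delta_1=\mu(E)$ and $\delta_{i+1}=\delta_i^2/2$. Let $\mathcal G$ consist of the finite sets $F$ with $0\in F$ and $\mu(E_F)\geq\delta_{|F|}$, and let $B_0=B_{1_E,\delta_k}$. Then (1) and (3) are clear. If $F\in\mathcal G$ and $|F|=i<k$, then for almost all $t\in B_0$ we have $t\notin F$ and
\[
\mu(E_{F\cup\{t\}})=(U^t1_E,1_{E_F})>\delta_i^2-\delta_k\geq\delta_{i+1}.
\]
This proves (2).
\end{proof}

The values in a solution of $\Sigma$ need not be generic at all. We therefore write each of them as a difference of two generic numbers, much as in the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}.

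\begin{proof}[Proof of Lemma~\ref{simulate}]
Let $R\geq2$ bound the number of terms in an equation of $\Sigma$. We build $\Sigma^*$ in four steps. The order of the terms in each equation will matter.

\smallskip\noindent\emph{Step 1.} Read the equations of $\Sigma$ in order, replacing each occurrence of a variable by a new variable, called a \emph{copy} of it. Just before the first occurrence of a marked variable $x$, create one extra copy $w_x$. Whenever $w$ and $w'$ are consecutive copies of the same variable, add the equation $w-w'=0$. The resulting system $\Sigma_1$ is equivalent to $\Sigma$. Each of its equations $e$ has the form
\[
\epsilon_1w_1+\cdots+\epsilon_lw_l=0\qquad(l\leq R,\ \epsilon_i=\pm1),
\]
where the $w_i$ are distinct and are listed in order of creation. Each copy occurs in at most three equations, and each $w_x$ in just one.

\smallskip\noindent\emph{Step 2.} Introduce \emph{auxiliary} variables $p_w$ and $q_w$ for each copy $w$, and $z_e$ for each equation $e$ of $\Sigma_1$. Let $\Sigma_2$ consist of the two equations
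\[
\epsilon_1p_{w_1}+\cdots+\epsilon_lp_{w_l}-z_e=0,\qquad
\epsilon_1q_{w_1}+\cdots+\epsilon_lq_{w_l}-z_e=0
\]
for each $e$, together with the equation
\begin{equation}\label{markedeq}
x+q_{w_x}-p_{w_x}=0
\end{equation}
for each marked $x$. Every variable occurs in at most three equations of $\Sigma_2$.

\smallskip\noindent\emph{Step 3.} For each auxiliary $g$, introduce variables $g^+$ and $g^-$. Replace each term $\epsilon g$ by the two consecutive terms $\epsilon g^+-\epsilon g^-$. This gives a system $\Sigma_3$ whose equations have the form
\begin{equation}\label{long}
\eta_1v_1+\cdots+\eta_Lv_L=0\qquad(4\leq L\leq2R+2,\ \eta_i=\pm1),
\end{equation}
with the $v_i$ distinct.

\smallskip\noindent\emph{Step 4.} For each equation \eqref{long}, introduce its own new variables $c_0,\ldots,c_{L-1}$ and write $c_L=c_0$. Replace the equation by the $L$ equations
\[
c_{i-1}+v_i=c_i\quad(\text{if }\eta_i=1),\qquad c_i+v_i=c_{i-1}\quad(\text{if }\eta_i=-1).
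\]
The result is $\Sigma^*$. Each $c_i$ occurs in two equations and every other variable in at most three, so $\Sigma^*$ is a Schur system.

\smallskip
The construction can be carried out one equation of $\Sigma$ at a time, numbering the variables of $\Sigma^*$ as they appear. This gives (c).

For (a), take a rational solution of $\Sigma^*$. Summing round each cycle gives \eqref{long}, so the values $g=g^+-g^-$ solve $\Sigma_2$. Hence the values
\[
w=p_w-q_w=p_w^+-p_w^-+q_w^--q_w^+
\]
solve $\Sigma_1$, and $w_x=x$ by \eqref{markedeq}.

We turn to (b). Let $C$ be rich, and take $B_0$ and $\mathcal G$ from Lemma~\ref{extend} with $k=2R+2$. Choose a symmetric Bohr neighbourhood $B_1$ with $2B_1\subseteq B_0$. The set $D=C\cap B_1$ is non-null, so by Lemma~\ref{folner} there is a Bohr neighbourhood $B_2\subseteq B_1$ almost all of whose elements are popular for $D$. Finally, choose a symmetric Bohr neighbourhood $B$ with $(2R)B\subseteq B_2$, and let
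\[
Z=\{t\in B_0:\{0,t\}\notin\mathcal G\},
\]
which is null.

Suppose that we are given a solution of $\Sigma$ in $B$ with marked values in $C\setminus Z$. Keep the marked values, and give each copy the value of its original.

The \emph{partial sums} of an equation \eqref{long} are $\sigma_i=\eta_1v_1+\cdots+\eta_iv_i$ for $0\leq i<L$. Some of them are partial sums of the corresponding equation of $\Sigma_2$, and we call these \emph{coarse}. There is one further partial sum for each auxiliary $g$ in that equation, namely the one ending with the term in $g^+$.

We assign values in two rounds, maintaining the following condition:
\begin{itemize}
\item[$(*)$] in each equation, the partial sums determined so far are distinct and form a set in $\mathcal G$.
\end{itemize}
Initially this set is $\{0\}$, except for the equations coming from \eqref{markedeq}, where it is $\{0,x\}$. So $(*)$ holds, by the choice of $Z$. There are at most $k$ partial sums in an equation, so Lemma~\ref{extend}(2) applies whenever one is added.

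\smallskip\noindent\emph{First round.} Go through the copies $w$ in order of creation, choosing $q_w\in B$ and setting $p_w=w+q_w\in2B$. When the last copy in an equation $e$ is reached, set $z_e=\sum_i\epsilon_iq_{w_i}$. This also equals $\sum_i\epsilon_ip_{w_i}$, so we are building a solution of $\Sigma_2$.

The choice of $q_w$ determines exactly one new coarse partial sum in each of the finitely many equations containing $p_w$ or $q_w$. This partial sum has the form $\pm q_w+c$, with $c$ already fixed, and lies in $(2R)B\subseteq B_0$. So $(*)$ is preserved for almost all $q_w\in B$. The choice also determines finitely many auxiliary values, each of the form $\pm q_w+c$ and lying in $(2R)B\subseteq B_2$. For almost all $q_w\in B$ these are non-zero and popular for $D$. As $B$ is non-null, we can choose $q_w$ to meet all these requirements.

At the end of this round every coarse partial sum is determined and lies in $B_1$, and every auxiliary value is non-zero and popular for $D$.

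\smallskip\noindent\emph{Second round.} Go through the auxiliary variables $g$ in a sequence. Choose $g^+$ in the non-null set $D\cap(D+g)$, and set $g^-=g^+-g$. Then $g^+$ and $g^-$ are distinct elements of $C$. In each of the at most three equations containing $g$, this determines one new partial sum $\sigma\pm g^+$, where $\sigma$ is coarse. It lies in $2B_1\subseteq B_0$, so almost every choice of $g^+$ preserves $(*)$, and we make such a choice.

As soon as all the partial sums of an equation are determined, use Lemma~\ref{extend}(3) to choose $c_0$ so that $c_i=c_0+\sigma_i\in C$ for $0\leq i<L$. These $c_i$ are distinct and satisfy the equations of Step 4. Every equation is dealt with at some finite stage, so we obtain a solution of $\Sigma^*$ in $C$.

Finally, suppose that the marked values are distinct and form a null set. At each point of the second round, the values already given to variables of $\Sigma^*$ are the marked values and finitely many others, so they form a null set. Each $g^+$ and each $c_0$ is chosen from a non-null set. We can therefore always make the new values differ from all earlier ones.
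\end{proof}

\end{document}
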